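# Deformations of general Artinian Gorenstein algebras and a conjecture of Iarrobino and Kanev

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a general standard graded Artinian Gorenstein algebra of embedding dimension $d$ and socle degree $s$, over an algebraically closed field of characteristic zero. Iarrobino and Kanev conjectured that if $d\ge 4$ and $s$ is odd, then, apart from explicit small exceptions, $A$ has a small tangent space. This means that every first order deformation of $A$ comes from changing its Macaulay inverse system or translating its support.

We prove the conjecture for $d=4$, $s\ge 35$; for $d=5$, $s\ge 11$; for $d=6$, $s\ge 7$; and for $d\ge 7$, $s\ge 5$. The case $s=3$ is known, so only fourteen pairs $(d,s)$ are not covered. It follows that, for every $d\ge 4$, the Hilbert schemes of points of $\mathbb A^d$ have infinitely many generically smooth elementary Gorenstein components. Even socle degree behaves in the opposite way: every Artinian Gorenstein algebra with a linear resolution is a limit of non-local algebras.

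### Table of Contents

0. Introduction.
1. Terminology, notation, and preliminary results.
2. The quadratic relations.
3. The square of the ideal of $N+1$ points.
4. Differential operators.
5. Pencils of inverse systems.
6. The main theorem.
7. Algebras with linear resolutions.

## Section 0. Introduction.

Fix integers $d\ge 4$ and $s\ge 2$, and let $P=\mathbf k[x_1,\dots,x_d]$, where $\mathbf k$ is algebraically closed of characteristic zero. A general Macaulay inverse system $\phi$ of degree $s$ defines a graded Artinian Gorenstein algebra $A=P/I$, with $I=\operatorname{ann}\phi$. There are three evident ways to deform $A$: move $\phi$, add terms of lower degree to $\phi$, and translate the origin. We prove that if $s$ is odd and not too small, then there are no others, even to first order. If $s$ is even, then there is always another.

The algebra $A$ is *compressed* [I]; that is, $\dim A_i=\min\{\dim P_i,\dim P_{s-i}\}$ for all $i$. When $s$ is even, the compressed Gorenstein algebras are exactly the algebras with a Gorenstein-linear resolution. El Khoury and Kustin [EK] place all of these algebras in one flat family, resolve the family, and ask for a classification of its members. Such a family accounts for the graded algebras with one Hilbert function. It does not say how they sit among all algebras of the same length.

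Let $\ell$ be the length of $A$, and let $\operatorname{Hilb}$ be the Hilbert scheme of ideals of colength $\ell$ in $P$. The three operations sweep out an irreducible subset of $\operatorname{Hilb}$. Its closure $\mathcal C$ has dimension $\binom{s+d}{d}-\ell+d$.

**Question 0.1.** Is $\mathcal C$ an irreducible component of $\operatorname{Hilb}$?

**Question 0.2.** Does the tangent space $\operatorname{Hom}_P(I,A)$ have the same dimension as $\mathcal C$?

When the answer to Question 0.2 is yes, one says that $A$ has a *small tangent space*. In that case $\mathcal C$ is a generically smooth component. It is also *elementary*, meaning that all of its points are local algebras. This method of finding components is due to Iarrobino and Emsalem [IE]. The following conjecture grew out of [I].

**Conjecture 0.3** (Iarrobino and Kanev [IK, Conj. 6.30]). *Let $s$ be odd. The algebra $A$ has a small tangent space if $d=4$ and $s\ge 15$; if $d=5$ and $s\ge5$; and if $d\ge 6$, $s\ge 3$, and $(d,s)\ne(7,3)$.*

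Iarrobino and Kanev checked some small cases by machine, and Szafarczyk [Sz] proved the case $s=3$. Jelisiejew [J] found infinitely many elementary components for $\mathbb A^4$ by other means. As far as we know, the conjecture had been verified for only finitely many pairs $(d,s)$ with $s\geq5$.

**Theorem 0.4.** *Let $s$ be odd, and assume that one of the following holds:*
$$d=4,\ s\ge 35;\qquad d=5,\ s\ge 11;\qquad d=6,\ s\ge 7;\qquad d\ge 7,\ s\ge 5.$$
*Let $A=P/I$ be defined by a general inverse system of degree $s$.*

(a) *The space $(I^2)_{s+1}$ has codimension $d$ in $P_{s+1}$, and $(I^2)_{s+2}=P_{s+2}$.*

(b) *The algebra $A$ has a small tangent space.*

(c) *The scheme $\operatorname{Hilb}$ is smooth at $A$, and $\mathcal C$ is its only component through $A$. In particular, $A$ is not smoothable.*

(d) *If $A$ is the quotient of a standard graded algebra $B$ by a regular sequence of linear forms, then $B$ is a polynomial ring over $A$.*

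Theorem 0.4 does not settle all of Conjecture 0.3. Together with [Sz], it reduces the conjecture to fourteen pairs: $d=4$ with $15\le s\le 33$; $d=5$ with $5\le s\le 9$; and $(d,s)=(6,5)$.

**Corollary 0.5.** *For each $d\ge4$ there is a constant $c>0$ such that, for all large $\nu$, the Gorenstein locus of the Hilbert scheme of $\nu$ points in $\mathbb A^d$ has at least $2^{c\,\nu^{1/(d+1)}}$ generically smooth irreducible components.*

For the family of [EK], the answer to Question 0.1 is always no.

**Theorem 0.6.** *If $s$ is even, then every point of $\mathcal C$ is a limit of non-local algebras. In particular, $\mathcal C$ is not a component of $\operatorname{Hilb}$.*

Theorem 0.4 and Corollary 0.5 are proved in Section 6, and Theorem 0.6 in Section 7.

We now outline the proof of Theorem 0.4. Write $s=2n-1$ and $W=I_n$. One must show that multiplication $\operatorname{Sym}_2W\to P_{2n}$ has a cokernel of dimension exactly $d$. We do not exhibit an inverse system with this property. Instead we study the kernel $\mathcal Q$, which consists of the quadrics containing the image of $\mathbb P^{d-1}$ under the linear system $W$. Successive projections from general points give
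$$\dim\mathcal Q=\rho_0+\rho_1+\cdots,$$
for a decreasing sequence $\rho_i$. The forms in $W$ which vanish at a point annihilate a whole pencil of inverse systems. We use these pencils to show that a single unexpected tangent vector forces the $\rho_i$ to fall in steps of at least two. Then $\dim \mathcal Q$ is at most about $\frac14(\dim W)^2$. In the range of the theorem, this is too few quadrics.

Counting quadrics by projection is Castelnuovo's method; see [BSSV] for a recent use. Lemma 2.2 is an argument of Terracini type. The principle that equal successive increments force an invariant subspace is borrowed from the theory of secant varieties, and Lemma 4.1 follows the form given to it by Taveira Blomenhofer and Casarotti [BC]. The deformation in Section 7 is in the spirit of the ray families of [CJN].

## Section 1. Terminology, notation, and preliminary results.

### Subsection 1.1. General conventions

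Put $r_i=\dim P_i=\binom{i+d-1}{d-1}$. If $M$ is a space of forms, then $M^2$ is the span of the products of two elements of $M$.

Points of $\mathbb P^{d-1}$ are represented by non-zero vectors. If $M\subseteq P_n$, then $M(-mp)$ is the subspace of forms which vanish to order at least $m$ at $p$. For $1\le m\le n+1$, the space $P_n(-mp)$ has codimension $r_{m-1}$ in $P_n$. We often use the fact that any number of general points, up to $\dim M$, impose independent conditions on $M$.

A *constant derivation* is a $\mathbf k$-linear combination of the $\partial/\partial x_i$. A *first order functional at $p$* is a map $f\mapsto(\partial f)(p)$, with $\partial$ a constant derivation. By Euler's formula, these are exactly the functionals on $P_n$ which kill $P_n(-2p)$.

Let $\Sigma$ be a closed cone in a vector space and $\Lambda$ a linear subspace. Every component of $\Sigma$ meets $\Lambda$ at the origin, so
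$$\operatorname{codim}\Sigma\ \ge\ \operatorname{codim}_\Lambda(\Sigma\cap\Lambda).\tag{1.1}$$

### Subsection 1.2. Inverse systems

Let $D_i=P_i^*$. The ring $P$ acts on $\bigoplus_i D_i$ by $(g\phi)(h)=\phi(gh)$. Evaluation at $p$ is an element $p^{[i]}\in D_i$, and $g\,p^{[i]}=g(p)\,p^{[i-e]}$ for $g\in P_e$.

**Data 1.2.** Let $d\ge4$ and $n\ge2$, and put
$$N=r_{n-1},\qquad a=r_n-r_{n-1}=\tbinom{n+d-2}{n}.$$
Thus $a/N=(d-1)/n$ and $a>d$. For $\phi\in D_{2n-1}$, let $c_\phi\colon P_n\to D_{n-1}$ be the map $g\mapsto g\phi$, and let $W_\phi$ be its kernel. We call $\phi$ *compressed* if $c_\phi$ is surjective. In that case $\dim W_\phi=a$, and the map $h\mapsto h\phi$ identifies $P_{n-1}$ with $W_\phi^\perp\subseteq D_n$.

Data 1.2 is in force in Sections 1 through 6.

**Lemma 1.3.**

(1) *If $M\subseteq P_n$ and $\dim M>N$, then the set of $\phi$ with $c_\phi(M)\ne D_{n-1}$ has codimension at least $2$.*

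(2) *If $\phi$ is general, then no subspace of $W_\phi$ of dimension at least $d$ has a non-constant common factor.*

*Proof.* (1) Take $N+1$ general points $p_i$ and let $\phi=\sum c_ip_i^{[2n-1]}$. The points impose independent conditions on $M$, so $c_\phi(M)$ is spanned by the $p_i^{[n-1]}$ with $c_i\neq0$. This span is $D_{n-1}$ unless two of the $c_i$ vanish. Apply (1.1).

(2) A common factor has some degree $e$ with $1\le e\le n-1$. Let $\Sigma$ be the cone of those $\psi\in D_{2n-1-e}$ which are annihilated by $d$ independent forms of degree $n-e$. Take $N$ general points and let $\psi=\sum c_ip_i^{[2n-1-e]}$. A form of degree $n-e$ annihilates $\psi$ exactly when it vanishes at every $p_i$ with $c_i\ne0$. So $\psi\in\Sigma$ only if at most $r_{n-e}-d$ of the $c_i$ are non-zero. By (1.1) and the convexity of the sequence $r_i$,
$$\operatorname{codim}\Sigma\ \ge\ r_{n-1}+r_1-r_{n-e}\ \ge\ r_e .$$
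For each non-zero $f\in P_e$, the map $\phi\mapsto f\phi$ is surjective. Up to scalars, $f$ depends on only $r_e-1$ parameters. Hence a general $\phi$ satisfies $f\phi\notin\Sigma$ for all such $f$. ∎

### Subsection 1.3. The tangent space

Let $\Phi\in D_0\oplus\dots\oplus D_s$ have a top component which defines a compressed algebra of length $\ell$. Then $P/\operatorname{ann}\Phi$ also has length $\ell$; see [I]. Two such elements have the same annihilator exactly when they generate the same submodule. Counting these submodules, and then the translations, gives the value of $\dim\mathcal C$ stated in the Introduction.

Now let $\phi\in D_{2n-1}$ be compressed, and put $I=\operatorname{ann}\phi$, $A=P/I$, and $s=2n-1$. Since $A$ is Gorenstein, composition with $\phi$ gives an isomorphism
$$\operatorname{Hom}_P(I,A)_j\cong\big((I/I^2)_{s-j}\big)^*.$$
The ideal $I^2$ begins in degree $2n$. Therefore
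$$\dim\operatorname{Hom}_P(I,A)=\tbinom{s+d}{d}-\ell+\sum_{i\ge 2n}\dim (P/I^2)_i,\tag{1.4}$$
and the last sum is the contribution of the negative degrees.

**Definition 1.5.** Let $E_\phi=\{G\in D_{2n}\mid G(W_\phi^2)=0\}$. If $G\in E_\phi$ and $g\in W_\phi$, then $gG\in W_\phi^\perp$. So there is a unique linear map $\theta_G\colon W_\phi\to P_{n-1}$ with
$$gG=\theta_G(g)\,\phi\quad\text{for all } g\in W_\phi .$$
If $\partial$ is a constant derivation, then the product rule shows that $G=\phi\circ\partial$ lies in $E_\phi$ and that $\theta_G=\partial|_{W_\phi}$. We call these elements of $E_\phi$ *trivial*. They form a subspace of dimension $d$.

**Observation 1.6.** *If $\phi$ is general and every element of $E_\phi$ is trivial, then $(I^2)_{2n+1}=P_{2n+1}$, and $A$ has a small tangent space.*

*Proof.* Let $H\in D_{2n+1}$ kill $P_1W_\phi^2$. Then $x_iH=\phi\circ\delta_i$ for constant derivations $\delta_i$. Fix $i\neq j$. The identity $x_jx_iH=x_ix_jH$ shows that $\phi\circ\xi$ is a multiple of $\phi$, where $\xi=x_j\delta_i-x_i\delta_j\in\mathfrak{gl}_d$.

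View $\phi$ as a smooth form of degree at least $3$ in the dual variables. Its partial derivatives have no linear syzygy, so $\xi$ is a multiple of the Euler derivation. But $\xi$ has rank at most $2$ on $P_1$. Hence $\xi=0$ and $\delta_i=\delta_j=0$. It follows that $H=0$, and the last sum in (1.4) equals $d$. ∎

## Section 2. The quadratic relations.

In this section we show that each element of $E_\phi$ constrains the quadratic relations on $W_\phi$, and we set up the count of these relations.

**Definition 2.1.** Regard an element of $\operatorname{Sym}_2P_n$ as a symmetric form $Q(y,z)$ of bidegree $(n,n)$, and put $Q_p=Q(p,-)\in P_n$. Let
$$\mathcal Q_\phi=\{Q\in \operatorname{Sym}_2W_\phi\mid Q(y,y)=0\}$$
be the kernel of the multiplication map $\operatorname{Sym}_2W_\phi\to P_{2n}$. Let $\mathcal U$ be the open set of compressed $\phi$ at which $\dim W_\phi^2$ is largest. The spaces $W_\phi$ and $\mathcal Q_\phi$ form vector bundles over $\mathcal U$.

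Differentiating the identity $Q(y,y)=0$ shows that $Q_p\in W_\phi(-2p)$ for $Q\in\mathcal Q_\phi$.

**Lemma 2.2.** *If $\phi\in\mathcal U$, $G\in E_\phi$, and $Q\in\mathcal Q_\phi$, then $\theta_G(Q_p)(p)=0$ for every point $p$.*

*Proof.* Choose a basis $\{g_i\}$ of $W_\phi$ and write $Q=\sum Q_{ij}\,g_i\otimes g_j$, with $Q_{ij}=Q_{ji}$. Extend the $g_i$ and $Q$ to local sections along the line $\phi+t\,p^{[2n-1]}$. Let a dot denote the derivative at $t=0$. Then
$$\dot g_i\phi=-g_i(p)\,p^{[n-1]}\qquad\text{and}\qquad\sum\dot Q_{ij}g_ig_j+2\sum Q_{ij}\dot g_ig_j=0 .$$
Apply $G$ to the second equation. The first sum is killed, and
$$G(\dot g_ig_j)=\phi\big(\theta_G(g_j)\,\dot g_i\big)=-g_i(p)\,\theta_G(g_j)(p).$$
Thus $\sum Q_{ij}\,g_i(p)\,\theta_G(g_j)(p)=0$, which is the assertion. ∎

**Definition 2.3.** For any $\phi$ and any list of points $Y=(y_1,\dots,y_i)$, put
$$\mathcal Q_\phi(Y)=\{Q\in\mathcal Q_\phi\mid Q_{y_1}=\dots=Q_{y_i}=0\},\qquad V_i(\phi,Y,p)=\{Q_p\mid Q\in\mathcal Q_\phi(Y)\}.$$
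Let $\rho_i$ be the dimension of $V_i(\phi,Y,p)$ for general $(\phi,Y,p)$. When $i=0$ we write $V_0(\phi,p)$.

**Observation 2.4.**

(1) *For every point $y$ and every $t\in\mathbf k$,*
$$V_{i+1}\big(\phi,(Y,y),p\big)\subseteq V_i(\phi,Y,p)(-y)\ \cap\ V_i\big(\phi+t\,y^{[2n-1]},Y,p\big).$$

(2) *If $\rho_i>0$, then $\rho_{i+1}<\rho_i$.*

(3) *If $\phi$ is general, then $\dim\mathcal Q_\phi=\sum_{i\ge0}\rho_i$.*

*Proof.* Suppose $Q\in\mathcal Q_\phi$ and $Q_y=0$. By symmetry, every $Q_z$ vanishes at $y$, so $Q\in\operatorname{Sym}_2(W_\phi(-y))$. Every element of $W_\phi(-y)$ annihilates $\phi+t\,y^{[2n-1]}$. This proves (1), and (2) follows from (1).

For (3), the kernel of the surjection $\mathcal Q_\phi(Y)\to V_i(\phi,Y,p)$ is $\mathcal Q_\phi(Y,p)$. Moreover, $\mathcal Q_\phi(Y)=0$ for general $(\phi,Y)$ as soon as $\rho_i=0$. ∎

## Section 3. The square of the ideal of $N+1$ points.

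Section 4 specializes $\phi$ to a sum of $N+1$ evaluation functionals. Here we prove the fact which makes that specialization tractable. We use the following theorem of Chandler [C] and of Geramita, Gimigliano, and Pitteloud [GGP]: if $\mathfrak a$ is a homogeneous ideal with $\dim P/\mathfrak a\le1$, then $\operatorname{reg}\mathfrak a^2\le2\operatorname{reg}\mathfrak a$.

**Proposition 3.1.** *Let $Z$ be a general set of $N+1$ points, and let $J\subseteq P_n$ be the space of forms vanishing on $Z$. Every $G\in D_{2n}$ which kills $J^2$ is a sum of first order functionals at the points of $Z$.*

*Proof.* Consider the sets $Z$ of $N+1$ points which impose independent conditions on $P_n$. Among these, the following two conditions are open:

(i) the first order functionals at $Z$ span a subspace of $D_{2n}$ of dimension $d(N+1)$;

(ii) $J^2$ has codimension at most $d(N+1)$ in $P_{2n}$.

Together they imply the assertion. So it suffices to find one $Z$ which satisfies both.

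Let $u=n+d-2$, and choose linear forms $L_1,\dots,L_u$, any $d$ of which are independent. For $S\subseteq\{1,\dots,u\}$, put $L_S=\prod_{i\in S}L_i$. Let $Z_0$ consist of the $\binom u{d-1}=N$ points at which $d-1$ of the $L_i$ vanish. Each $L_S$ with $|S|=n-1$ is non-zero at exactly one point of $Z_0$. So $Z_0$ imposes independent conditions on $P_{n-1}$, and its ideal has regularity $n$.

Let $J_0$ be the degree $n$ part of this ideal. The $a$ forms $L_S$ with $|S|=n$ lie in $J_0$. They are a basis, because $L_S$ is the only one of them which is non-zero on the line defined by $\{L_i\mid i\notin S\}$. By the regularity theorem, $J_0^2$ is the space of forms of degree $2n$ singular along $Z_0$, and it has codimension $dN$.

Choose a point $z$ at which no $L_i$ vanishes. Put $Z=Z_0\cup\{z\}$, so that $J=J_0(-z)$. Suppose $G$ kills $J^2$. The symmetric form $G(gg')$ on $J_0$ vanishes on the hyperplane $J$, so
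$$G(gg')=g(z)v(g')+g'(z)v(g)$$
for some functional $v$ on $J_0$. Write $v(L_S)=w_SL_S(z)$. Then
$$G(L_SL_{S'})=(w_S+w_{S'})\,L_S(z)L_{S'}(z).$$

Let $C$ and $C'$ be sets of size $n-1$ which avoid $i$ and $j$. The identity $L_{C\cup i}L_{C'\cup j}=L_{C\cup j}L_{C'\cup i}$ shows that $w_{ij}=w_{C\cup i}-w_{C\cup j}$ does not depend on $C$. Since $d\ge4$, one can choose $C$ to avoid any three indices, and hence $w_{ij}+w_{jk}=w_{ik}$. It follows that there are scalars $w_i$ with $w_S=\sum_{i\in S}w_i$ for all $S$.

Every monomial $L^\alpha=\prod L_i^{\alpha_i}$ of degree $2n$ with all $\alpha_i\le2$ has the form $L_SL_{S'}$. For such monomials we now have
$$G(L^\alpha)=\Big(\sum\alpha_iw_i\Big)L^\alpha(z).\tag{3.2}$$
Let $\sum_{i\in T}c_iL_i=0$ be a linear relation with $|T|=d+1$. Since $2u-(d+1)\ge2n-1$, there is a monomial $L^\beta$ of degree $2n-1$ whose exponents are at most $1$ on $T$ and at most $2$ elsewhere. Apply (3.2) to $\sum c_iL_iL^\beta=0$ to obtain $\sum c_iw_iL_i(z)=0$.

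Relations of this kind span all linear relations among the $L_i$. So there is a constant derivation $\partial$ with $\partial L_i=w_iL_i(z)$ for all $i$. By (3.2), $G$ agrees on $J_0^2$ with $f\mapsto(\partial f)(z)$. This proves (ii).

Finally, suppose a functional $f\mapsto(\partial f)(z)$ kills $J_0^2$. Applying it to $L_S^2$ gives $\sum_{i\in S}\partial L_i/L_i(z)=0$ for every $S$ of size $n$. Since $n<u$, every $\partial L_i$ is zero, and $\partial=0$. This proves (i). ∎

## Section 4. Differential operators.

In this section we show that if $\theta_G$ is a differential operator of moderate order, then $G$ is trivial. Let $\mathcal T$ be the tangent bundle of $\mathbb P^{d-1}$, and put $\mathcal E_j=(\operatorname{Sym}_j\mathcal T)(-1)$.

**Lemma 4.1.** *If $j\ge2$ and $r_j<a$, then no non-zero section of $\mathcal E_j$ vanishes at $N$ general points.*

*Proof.* The Euler sequence gives
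$$0\to\mathcal O(j-2)^{r_{j-1}}\to\mathcal O(j-1)^{r_j}\to\mathcal E_j\to0 .$$
So $\mathcal E_j$ is globally generated of rank $e=r_j-r_{j-1}$. Also
$$h^0(\mathcal E_j)=r_{j-1}(e+e'),\qquad\text{where } e'=r_{j-1}-r_{j-2}\ \text{ and }\ e'/e=j/(j+d-2).$$

Let $\Lambda_p\subseteq H^0(\mathcal E_j)^*$ be the dual of the fiber at $p$. It is an irreducible module over the stabilizer of $p$. For general points, let
$$\eta_i=e-\dim\big(\Lambda_p\cap(\Lambda_{p_1}+\dots+\Lambda_{p_{i-1}})\big).\tag{4.2}$$
This is the number of new conditions imposed by the $i$-th general point, and the sequence $\eta_i$ is non-increasing.

Suppose $\eta_{i+1}=\eta_i<e$. Then the intersection in (4.2) is non-zero, and it does not grow when a further general point is added. By symmetry, it does not change when any one of $p_1,\dots,p_{i-1}$ is replaced by another general point. So it is independent of these points, and therefore it is invariant under the stabilizer of $p$. It must be all of $\Lambda_p$, so $\eta_i=0$. Thus, once the $\eta_i$ are less than $e$, they decrease strictly until they reach zero.

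Let $f$ be the number of non-zero $\eta_i$. We have $h^0(\mathcal E_j)\ge\sum_{i=1}^f\min\{i,e\}\ge fe-\binom e2$, and so
$$f\le r_{j-1}(1+e'/e)+e/2 .$$
It remains to show that $f\le N$. The hypothesis $r_j<a<r_n$ gives $j\le n-1$.

If $j\le d-2$, then $e'/e\le\frac12$ and $r_{j-1}\le\frac12 r_j$. Hence $f\le r_{j-1}+\frac12r_j\le r_j\le N$.

If $j\ge d-1$, put $\tau=j/(d-1)$. Then $r_{j-1}/r_j=\tau/(1+\tau)$, and
$$f\le \frac{2\tau+\frac12}{1+\tau}\,r_j\le\max\{\tau,\tfrac32\}\,r_j .$$
On the one hand, $N=an/(d-1)>\tau r_j$. On the other hand, $n>d-1$ gives $r_j<a<N$, so
$$N\ge r_{j+1}=\Big(1+\frac{d-1}{j+1}\Big)r_j.$$
This is at least $\frac32r_j$ when $\tau\le\frac32$. In either case $f\le N$. ∎

**Proposition 4.3.** *Let $m\ge2$ satisfy $r_{m-1}<a$, let $\phi$ be general, and let $G\in E_\phi$. Suppose that $\theta_G(g)(p)=0$ for general $p$ and all $g\in W_\phi(-mp)$. Then $G$ is trivial.*

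*Proof.* Let $\Theta$ be the space of linear maps $\theta\colon P_n\to P_{n-1}$ such that $\theta(g)(p)=0$ for all $p$ and all $g\in P_n(-mp)$. It does not depend on $\phi$, and it contains the constant derivations.

We first show that $\theta_G$ extends to an element of $\Theta$. Let $\mathcal J$ be the quotient bundle of $P_n\otimes\mathcal O$ with fibers $P_n/P_n(-mp)$. The map $W_\phi\otimes\mathcal O\to\mathcal J$ is onto at $p$ exactly when $c_\phi(P_n(-mp))=D_{n-1}$. Since $\dim P_n(-mp)>N$, Lemma 1.3(1) shows that, for general $\phi$, this holds outside a set of codimension at least two in $\mathbb P^{d-1}$.

Off that set, the hypothesis says that $\theta_G\colon W_\phi\otimes\mathcal O\to\mathcal O(n-1)$ factors through $\mathcal J$. The resulting map $\mathcal J\to\mathcal O(n-1)$ extends across codimension two. Composing it with $P_n\otimes\mathcal O\to\mathcal J$ gives the desired element of $\Theta$.

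It now suffices to show that the space
$$S_\phi=\{(G,\theta)\in D_{2n}\oplus\Theta\mid gG=\theta(g)\phi\ \text{ for all }g\in W_\phi\}$$
consists only of the pairs $(\phi\circ\partial,\partial)$ when $\phi$ is general. The dimension of $S_\phi$ is upper semicontinuous on the set of compressed $\phi$, so one compressed example is enough. We take
$$\phi=\sum_{p\in Z}p^{[2n-1]},$$
where $Z$ is a general set of $N+1$ points. Let $J\subseteq W_\phi$ be as in Proposition 3.1.

Let $(G,\theta)\in S_\phi$. For $g,g'\in J$ we have $G(gg')=\phi(\theta(g)g')=0$. By Proposition 3.1, there are constant derivations $\partial_p$ with $G(f)=\sum_{p\in Z}(\partial_pf)(p)$. For $g\in J$, the equation $gG=\theta(g)\phi$ becomes
$$\sum_{p\in Z}(\partial_pg)(p)\,p^{[n]}=\sum_{p\in Z}\theta(g)(p)\,p^{[n]} .$$
The $p^{[n]}$ are independent. So, for each $p\in Z$, the functional
$$\lambda_p(g)=\theta(g)(p)-(\partial_pg)(p)$$
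on $P_n$ kills $J$. It also kills $P_n(-mp)$. The other $N$ points of $Z$ impose independent conditions on $P_n(-mp)$, so $J+P_n(-mp)=P_n(-p)$. Hence $\lambda_p$ kills $P_n(-p)$. In particular,
$$\theta(g)(p)=0\quad\text{for all }p\in Z\text{ and all }g\in P_n(-2p).\tag{4.4}$$

Let $j\ge 1$ be the least integer such that $\theta(g)(p)=0$ for all points $p$ and all $g\in P_n(-(j+1)p)$. Then $j\le m-1$. The spaces $P_n(-jp)/P_n(-(j+1)p)$ are the fibers of $(\operatorname{Sym}_j\mathcal T^*)(n)$. If $j\ge2$, then $\theta$ induces a non-zero map from this bundle to $\mathcal O(n-1)$, which is a non-zero section of $\mathcal E_j$. By (4.4) the section vanishes on $Z$, contrary to Lemma 4.1.

Therefore $j=1$. The partial derivatives identify the bundle with fibers $P_n/P_n(-2p)$ with $\mathcal O(n-1)^d$. So $\theta$ is a constant derivation $\partial$. After subtracting $(\phi\circ\partial,\partial)$, we may assume that $\theta=0$.

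Now $\lambda_p(g)=-(\partial_pg)(p)$ kills $P_n(-p)$. So $\partial_p$ is a multiple of the derivative in the direction $p$, and $G=\sum\alpha_pp^{[2n]}$ for some scalars $\alpha_p$. The unique linear relation among the $p^{[n-1]}$, for $p\in Z$, has no zero coefficient. Choose $g_0\in P_n$ whose values on $Z$ are these coefficients. Then $g_0\in W_\phi$, so
$$0=g_0G=\sum\alpha_pg_0(p)\,p^{[n]}.$$
Every $\alpha_p$ is zero, and $G=0$. ∎

## Section 5. Pencils of inverse systems.

Proposition 5.2 is the heart of the paper. It describes what happens when the sequence $\rho_i$ falls by only one. We first show that $W_\phi$ behaves like a general linear space in one respect. Write $\langle\mathcal G\rangle$ for the linear span of $\mathcal G$.

**Lemma 5.1.** *Let $\mathcal G\subseteq P_n$ be an irreducible closed cone of dimension greater than $N$. If $\phi$ is general, then $\mathcal G\cap W_\phi$ spans $\langle\mathcal G\rangle\cap W_\phi$.*

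*Proof.* Let $X$ be a resolution of singularities of the projectivization of $\mathcal G$. Then $\dim X\ge N$, and $\mathcal O_X(1)$ is nef and big.

Each $\phi$ defines a section $g\mapsto g\phi$ of $D_{n-1}\otimes\mathcal O_X(1)$. These sections generate the bundle, because $\phi\mapsto g\phi$ is onto $D_{n-1}$ for each $g\ne0$. So, for general $\phi$, the zero scheme $\Gamma$ is smooth of codimension $N$. The twisted ideal sheaf of $\Gamma$ has the Koszul resolution
$$\cdots\to\mathcal O_X(-2)^{\binom N3}\to\mathcal O_X(-1)^{\binom N2}\to P_{n-1}\otimes\mathcal O_X\to\mathcal I_\Gamma(1)\to0 .$$
The Kawamata–Viehweg theorem [L, Thm. 4.3.1] gives $H^i(X,\mathcal O_X(-i))=0$ for $1\le i<\dim X$. Hence $P_{n-1}\to H^0(\mathcal I_\Gamma(1))$ is surjective.

Let $\lambda\in D_n$ vanish on $\mathcal G\cap W_\phi$. Since $\Gamma$ is reduced, $\lambda$ defines a section of $\mathcal I_\Gamma(1)$. So $\lambda$ agrees on $\mathcal G$ with $h\phi$, for some $h\in P_{n-1}$. It follows that $\lambda$ vanishes on $\langle\mathcal G\rangle\cap W_\phi$. ∎

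**Proposition 5.2.** *Suppose that $\rho_i\ge d$ and $\rho_{i+1}=\rho_i-1$ for some $i$. Then there is an integer $m\ge2$, with $r_{m-1}<a$, such that*
$$W_\phi(-mp)\subseteq V_0(\phi,p)\quad\text{for general }(\phi,p).$$

*Proof.* Everything is equivariant for $\operatorname{GL}_d$, so we may fix $p$. Let $H$ be its stabilizer, and abbreviate $V_i(\phi,Y,p)$ to $V(\phi,Y)$. By the hypothesis, the inclusion
$$V_{i+1}(\phi,(Y,y),p)\subseteq V(\phi,Y)(-y)$$
is an equality for general $(\phi,Y,y)$. For such triples, Observation 2.4(1) yields
$$V(\phi,Y)(-y)\subseteq V\big(\phi+t\,y^{[2n-1]},Y\big)\quad\text{for all }t.\tag{5.3}$$

Let $\mathcal B$ be the open set of pairs $(\phi,Y)$ for which $\phi\in\mathcal U$ and both $\mathcal Q_\phi(Y)$ and $V(\phi,Y)$ have their general dimensions. Let
$$\mathcal V=\{(g,\phi,Y)\mid(\phi,Y)\in\mathcal B,\ g\in V(\phi,Y)\}.$$
This is a vector bundle over $\mathcal B$, and $H$ acts on it. For $g\ne0$, let $K_g=\{\psi\in D_{2n-1}\mid g\psi=0\}$. This is the annihilator of $gP_{n-1}$, and it has codimension $N$.

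**Claim 5.4.** *If $(g,\phi,Y)$ is a general point of $\mathcal V$, then $F=\{\psi\mid(g,\psi,Y)\in\mathcal V\}$ is dense in $K_g$.*

*Proof of Claim 5.4.* The set $F\subseteq K_g$ is a fiber of the projection $(g,\phi,Y)\mapsto(g,Y)$. By generic smoothness, it is smooth at $\phi$.

For the general pair $(\phi,Y)$, the inclusion (5.3) holds for all $y$ outside some hypersurface $\Delta$. Since $\rho_i\ge d$, Lemma 1.3(2) shows that $V(\phi,Y)$ has no common factor. So its general element $g$ has no component in common with $\Delta$, and $g$ is square-free by Bertini's theorem.

Let $y\notin\Delta$ be a zero of $g$. By (5.3), $F$ contains a neighborhood of $\phi$ in the line $\phi+t\,y^{[2n-1]}$. Thus the tangent space to $F$ at $\phi$ contains $y^{[2n-1]}$ for a dense set of zeros $y$ of $g$. A form which vanishes at all of these points is a multiple of $g$, so these functionals span $K_g$. Hence $\dim F=\dim K_g$. The claim is established.

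Let $\mathcal G\subseteq P_n$ be the closure of the image of $\mathcal V$. It is an irreducible $H$-invariant cone contained in $P_n(-2p)$. The incidence variety
$$\mathcal X=\{(g,\phi)\mid 0\ne g\in\mathcal G,\ \phi\in K_g\}$$
is irreducible of dimension $\dim\mathcal G+r_{2n-1}-N$. Its general fiber over $D_{2n-1}$ has dimension at least $\rho_i$, so $\dim\mathcal G\ge N+\rho_i$.

By Claim 5.4, $\mathcal V$ dominates $\mathcal X$. Every point of $\mathcal V$ satisfies $g\in V_0(\phi,p)$. This condition is closed over the open set where $V_0(\phi,p)$ is a vector bundle. Therefore $\mathcal G\cap W_\phi\subseteq V_0(\phi,p)$ for general $\phi$. Lemma 5.1 now gives
$$\langle\mathcal G\rangle\cap W_\phi\subseteq V_0(\phi,p).$$

It remains to identify the $H$-submodule $\langle\mathcal G\rangle$. Take $p=(0,\dots,0,1)$. Under the Levi factor of $H$, the space $P_n$ is the direct sum of the pairwise non-isomorphic irreducible modules $x_d^{n-j}\,\mathbf k[x_1,\dots,x_{d-1}]_j$. The derivation $x_1\partial/\partial x_d$ belongs to the Lie algebra of $H$, and for $j<n$ it maps the $j$-th summand non-trivially to the next one. So $\langle\mathcal G\rangle=P_n(-mp)$ for some $m$. We have $m\ge2$ because $\mathcal G\subseteq P_n(-2p)$, and $r_{m-1}<a$ because $\dim\mathcal G>N$. ∎

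## Section 6. The main theorem.

**Theorem 6.1.** *Adopt Data 1.2, and assume that*
$$a^2+2(d+1)a-2d^2+6d+4>4r_{2n}.\tag{6.2}$$
*If $\phi\in D_{2n-1}$ is general, then every element of $E_\phi$ is trivial.*

*Proof.* Suppose instead that $\dim E_\phi\ge d+1$ for general $\phi$. Then
$$\dim\mathcal Q_\phi=\tbinom{a+1}2-r_{2n}+\dim E_\phi\ \ge\ \tbinom{a+1}2-r_{2n}+d+1.\tag{6.3}$$

Let $G\in E_\phi$ be non-trivial. By Lemma 2.2, $\theta_G(g)(p)=0$ for all $g\in V_0(\phi,p)$. So Proposition 4.3 shows that there is no $m\ge2$, with $r_{m-1}<a$, for which $W_\phi(-mp)\subseteq V_0(\phi,p)$ for general $(\phi,p)$. This has two consequences.

First, take $m=2$. The space $W_\phi(-2p)$ has dimension $a-d$, by Lemma 1.3(1), and it contains $V_0(\phi,p)$ properly. Hence $\rho_0\le a-d-1$.

Second, Proposition 5.2 and Observation 2.4(2) show that
$$\rho_{i+1}\le\rho_i-2\quad\text{whenever }\rho_i\ge d.$$

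We prove by descending induction on $i$ that
$$4\sum_{j\ge i}\rho_j\le(\rho_i+1)^2+d(d-2).$$
If $\rho_i\le d-1$, then the left side is at most $2\rho_i(\rho_i+1)=(\rho_i+1)^2+\rho_i^2-1$, which suffices. If $\rho_i\ge d$, then the inductive step follows from
$$4\rho_i+(\rho_{i+1}+1)^2\le4\rho_i+(\rho_i-1)^2=(\rho_i+1)^2.$$

Take $i=0$ and use Observation 2.4(3) to obtain
$$4\dim\mathcal Q_\phi\le(a-d)^2+d(d-2).$$
Together with (6.3), this contradicts (6.2). ∎

**Observation 6.4.** *Inequality (6.2) holds for $d=4$, $n\ge18$; for $d=5$, $n\ge6$; for $d=6$, $n\ge4$; and for $d\ge7$, $n\ge3$.*

*Proof.* Since $a>d$, inequality (6.2) holds whenever $R(d,n)=a^2/r_{2n}$ is at least $4$. For $d\ge4$ we have
$$\frac{R(d+1,n)}{R(d,n)}=\frac{\left(1+\frac n{d-1}\right)^2}{1+\frac{2n}d}\ge1,\qquad
\frac{R(d,n+1)}{R(d,n)}=\frac{\left(1+\frac{d-2}{n+1}\right)^2}{\left(1+\frac{d-1}{2n+1}\right)\left(1+\frac{d-1}{2n+2}\right)}\ge1.$$
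So the following table covers all but four of the listed pairs.

| $(d,n)$ | $(4,19)$ | $(5,7)$ | $(6,5)$ | $(7,4)$ | $(8,3)$ |
|---|---|---|---|---|---|
| $a^2$ | 44100 | 14400 | 15876 | 15876 | 7056 |
| $4r_{2n}$ | 42640 | 12240 | 12012 | 12012 | 6864 |

The remaining four are checked directly.

| $(d,n)$ | $(4,18)$ | $(5,6)$ | $(6,4)$ | $(7,3)$ |
|---|---|---|---|---|
| left side of (6.2) | 37996 | 8048 | 5848 | 3980 |
| $4r_{2n}$ | 36556 | 7280 | 5148 | 3696 |

This completes the proof. ∎

*Proof of Theorem 0.4.* Put $s=2n-1$. Assertions (a) and (b) follow from Theorem 6.1 and Observations 6.4 and 1.6. By (b), the tangent space to $\operatorname{Hilb}$ at $A$ has the dimension of the subvariety $\mathcal C$. This gives (c).

For (d), write $B=P[t_1,\dots,t_m]/\widetilde I$, where the $t_i$ are the given regular sequence. Then $B$ is flat over $\mathbf k[t]=\mathbf k[t_1,\dots,t_m]$. Suppose that $\widetilde I$ and $IP[t]$ agree modulo $(t)^e$. Their difference modulo $(t)^{e+1}$ is measured by an element of $\operatorname{Hom}_P(I,A)_{-e}\otimes\mathbf k[t]_e$.

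The space $\operatorname{Hom}_P(I,A)_{-1}$ consists of the constant derivations. So, for $e=1$, we can make this element zero by adding suitable linear forms in the $t_j$ to the $x_i$. For $e\ge2$, the space $\operatorname{Hom}_P(I,A)_{-e}$ is zero by (a). The two homogeneous ideals therefore agree modulo every power of $(t)$, and so they are equal. ∎

*Proof of Corollary 0.5.* The general algebra of socle degree $2n-1$ has length $2\binom{n+d-1}d$. Let $m$ be the largest integer with $2\binom{m+d}{d+1}\le\nu$. For each subset $S$ of $\{18,\dots,m\}$, form a disjoint union of one general algebra of socle degree $2n-1$ for each $n\in S$, together with enough reduced points to reach length $\nu$.

By Theorem 0.4(c), this union is a smooth point of the Hilbert scheme, and all nearby subschemes have connected components of the same lengths. So the $2^{m-17}$ subsets give distinct components. Finally, $m$ grows like a constant times $\nu^{1/(d+1)}$. ∎

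**Example 6.5.** The general Gorenstein algebra with Hilbert function $(1,7,28,28,7,1)$ is a smooth point of an elementary component of dimension $727$ in the Hilbert scheme of $72$ points in $\mathbb A^7$. In $\mathbb A^4$, the first component given by Theorem 0.4 has $\ell=11970$ and dimension $70285$.

**Remark 6.6.** Inequality (6.2) fails for the fourteen pairs listed after Theorem 0.4. By Observation 1.6 and semicontinuity, each of them would be settled by one compressed $\phi$ for which $W_\phi^2$ has codimension $d$. We have not carried out these computations.

## Section 7. Algebras with linear resolutions.

In this section $s=2n-2$, with $n\ge2$. Let $m_1,\dots,m_N$ be the monomials of degree $n-1$. By [EK, Section 1], an element $\phi\in D_{2n-2}$ defines an algebra with a Gorenstein-linear resolution exactly when the matrix $T=(\phi(m_im_j))$ is invertible. The length of that algebra is
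$$\ell=\tbinom{n+d-1}d+\tbinom{n+d-2}d.$$

*Proof of Theorem 0.6.* Let $\Phi$ be the sum of such a $\phi$ and terms of lower degree. It suffices to show that $P/\operatorname{ann}\Phi$ is a limit of non-local algebras.

The form $\sum(T^{-1})_{ij}m_im_j$ is non-zero, because $\phi$ takes the value $N$ on it. Let $p$ be a point at which it does not vanish, and let $u\in P_{n-1}$ satisfy $u\phi=p^{[n-1]}$. Then $u(p)$ is the value of that form at $p$. Put $c=1/u(p)$, so that $u$ annihilates $\phi-c\,p^{[s]}$. For $t\ne0$, define
$$\Phi_t=\Phi-c\sum_{i\le s}t^{i-s}p^{[i]},\qquad J_t=\operatorname{ann}\Phi_t\cap\mathfrak m_{tp},$$
where $\mathfrak m_{tp}$ is the maximal ideal of the point $tp\in\mathbb A^d$.

The module $P\Phi_t$ is contained in $P_{\le n-1}\Phi_t+D_{\le n-2}$, and $u\Phi_t\in D_{\le n-2}$. Hence $\dim P\Phi_t\le\ell-1$, and $J_t$ has colength at most $\ell$.

The ideal $J_t$ is killed by $\Phi_t$ and by evaluation at $tp$. So it is killed by the functional
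$$\Phi+c\sum_{i>s}t^{i-s}p^{[i]},$$
which tends to $\Phi$ as $t\to0$. The flat limit $J_0$ of the $J_t$ is therefore an ideal of colength at most $\ell$ which is killed by $\Phi$. Since $\operatorname{ann}\Phi$ has colength $\ell$, we conclude that $J_0=\operatorname{ann}\Phi$.

For general $t$, it follows that $P/J_t=(P/\operatorname{ann}\Phi_t)\times\mathbf k$ has length $\ell$ and is not local. ∎
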